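# Pulling back Horn axioms: a short proof that convex morphisms are exponentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker proved that convex morphisms between models of a relational Horn theory are exponentiable, both for discrete signatures and for signatures that are complete Heyting algebras. We give one short proof of both theorems, directly from the definitions. We pull each axiom back along the morphism. A single equivalence shows that the morphism is exponentiable whenever the pulled-back axioms are valid, and convexity gives their validity by substitution. The same method yields a necessary and sufficient condition for arbitrary relational Horn theories.

## 1. Introduction

A morphism $f:X\to Z$ of a category $\mathcal C$ with finite limits is *exponentiable* if the pullback functor $\mathcal C/Z\to\mathcal C/X$ has a right adjoint.

**Known results.** Niefield [7] characterized the exponentiable morphisms of posets. Clementino and Hofmann [1] did so for categories enriched in certain quantales, and, with Stubbe [2], in arbitrary quantaloids. Parker [8] extended the sufficiency results of [7] and [1] to relational Horn theories. His main theorem says that *convex* morphisms are exponentiable. It has a discrete version [8, Theorem 6.5] and a Heyting version [8, Theorem 7.8].

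His proof, the only one I know of, constructs a function space and checks each of five kinds of axiom in it. It then verifies that this space is a partial product and invokes a lemma of Dyckhoff and Tholen [5].

**What is new.** We prove both versions at full strength, using no outside result. The equivalence $(\dagger)$ in Section 3 gives the universal property of the function space. It also transfers all the axioms other than reflexivity, including those with equality, by one argument. Reflexivity needs no verification. Convexity is used only afterwards, in a short derivation that involves no function space.

Section 3 contains the whole proof, and Section 4 compares it with Parker's. Section 5 is a supplement. It gives an exact criterion for every relational Horn theory and shows that convexity is not necessary, which answers the question in [8, Remark 6.6].

**Borrowed ideas.** The relations on our function space are the usual logical relations [9], as in [3] and [8]. Testing exponentials by pulling back the conditions that define a subcategory is the idea behind Day's reflection theorem [4]. Thompson and Carlson [6, Corollary 3.3] give a general criterion in this spirit for limit sketches, in terms of preservation of colimits. The criterion of Section 5 is a syntactic counterpart of theirs.

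## 2. The theorem

### Horn theories

Let $\Pi$ be a set of relation symbols of finite positive arities, and let $\Pi(n)$ be the set of those of arity $n$. An *atom* on a set $V$ is an expression $R(\bar v)$, where $R\in\Pi\cup\{=\}$ and $\bar v$ is a tuple in $V$ of the right length. A *structure* is a set with an interpretation of each symbol, where $=$ means equality.

Functions act on tuples and atoms by substitution. For a structure $A$, a function $\alpha:V\to A$ and a set $E$ of atoms on $V$, write $\alpha\models E$ if every atom of $\alpha E$ is true in $A$. We identify an atom with its singleton. A *morphism* is a function that preserves true atoms.

An *axiom* $\Phi\Rightarrow\psi$ consists of a possibly infinite set $\Phi$ of $\Pi$-atoms and an atom $\psi$. Let $V$ be the set of variables occurring in it. The axiom holds in $A$ if every $\alpha:V\to A$ satisfying $\Phi$ satisfies $\psi$. A *theory* $\mathbb T$ is a set of axioms, and a *model* is a structure in which they all hold.

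For sets $E,E'$ of atoms on any set, write $E\vdash E'$ if every function into a model that satisfies $E$ also satisfies $E'$. This relation is transitive and includes all substitution instances of axioms.

We write $(\bar q,\bar x)$ for the tuple of pairs $((q_1,x_1),\dots,(q_n,x_n))$. The pullback $Q\times_ZX$ of models is the pullback of sets, with $R(\bar q,\bar x)$ true exactly when both $R(\bar q)$ and $R(\bar x)$ are true.

### Convexity

Let each $\Pi(n)$ be ordered, and let $=$ be comparable only to itself. With $\bar u$ a tuple of distinct variables, we name four kinds of axiom:

- *reflexivity axioms* $\ \Rightarrow R(u,\dots,u)$;
- *order axioms* $\ R(\bar u)\Rightarrow S(\bar u)$, for $S\le R$;
- *join axioms* $\ \{R_i(\bar u)\}_{i\in I}\Rightarrow(\bigvee_iR_i)(\bar u)$, where $I$ may be empty;
- *equality axioms* $\ \Phi\Rightarrow v_1=v_2$, with no variables other than $v_1,v_2$.

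Fix a morphism of models $f:X\to Z$. A *test* for an axiom $\Phi\Rightarrow R(\bar v)$ is a triple $(\zeta,S,\bar x)$, with $\zeta:V\to Z$, such that
$$\zeta\models\Phi,\qquad S\le R,\qquad f\bar x=\zeta\bar v,\qquad S(\bar x)\text{ is true in }X.$$
A *lift* of the test is a function $\xi:V\to X$ with $f\xi=\zeta$ and $\xi\bar v=\bar x$.

Parker works in the following two settings [8, Definitions 3.6, 6.1, 7.3 and 7.5].

**(D) Discrete.** The order is discrete, $\mathbb T$ contains all reflexivity axioms, and every axiom involving $=$ is an equality axiom as above. The morphism $f$ is *convex* if, for each remaining axiom $\Phi\Rightarrow R(\bar v)$, every test has a lift satisfying $\Phi$.

(Parker asks only that all models be reflexive. Adding the reflexivity axioms then changes neither the models nor convexity.)

**(H) Heyting.** Each $\Pi(n)$ is a complete Heyting algebra. The theory $\mathbb T$ consists of all reflexivity, order and join axioms, some equality axioms, and all instances of some schemas. A *schema* consists of $n$-tuples of variables $\bar w_i$ $(i\in I)$ and $\bar v$, together with an arbitrary function $\sigma:\Pi(n)^I\to\Pi(n)$. Its *instance* at $a\in\Pi(n)^I$ is
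$$\{a_i(\bar w_i)\}_{i\in I}\Rightarrow\sigma(a)(\bar v).$$
The morphism $f$ is *convex* if every test $(\zeta,S,\bar x)$ for every such instance satisfies
$$S\le\bigvee_{(\xi,b)}\sigma(a\wedge b).\tag{1}$$
Here $\xi$ ranges over the lifts of the test, and $b\in\Pi(n)^I$ over the families for which every $b_i(\xi\bar w_i)$ is true in $X$.

**Theorem 1 (Parker).** *In both settings, every convex morphism is exponentiable in the category of models of $\mathbb T$.*

Taking $Z$ terminal gives the corresponding statements for objects [8, Theorems 6.13 and 7.14].

## 3. The proof

Put ${\downarrow}R(\bar v)=\{S(\bar v):S\le R\}$ and ${\downarrow}E=\bigcup_{\varphi\in E}{\downarrow}\varphi$. For every atom $\varphi$ and every function $\alpha$,
$$\varphi\in{\downarrow}\varphi,\qquad \varphi\vdash{\downarrow}\varphi,\qquad {\downarrow}(\alpha\varphi)=\alpha({\downarrow}\varphi),\qquad {\downarrow}(u=v)=\{u=v\}.\tag{2}$$
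Given a function $\zeta:V\to Z$ and a set $E$ of atoms on $V$, define the *pullback* of $E$ to be the following set of atoms on $V\times_ZX$:
$$f^*E=\{S(\bar v,\bar x)\ :\ S(\bar v)\in{\downarrow}E,\ \ f\bar x=\zeta\bar v,\ \ S(\bar x)\text{ is true in }X\}.$$
The next lemma holds for any theory and any operation ${\downarrow}$ on atoms satisfying (2).

**Lemma 2.** *Suppose that $f^*\Phi\vdash f^*\psi$ for every axiom $\Phi\Rightarrow\psi$ other than a reflexivity axiom, and every $\zeta:V\to Z$ satisfying $\Phi$. Then $f$ is exponentiable.*

*Proof.* Let $g:Y\to X$ be a morphism of models. Form the dependent product of sets
$$P=\{(z,s)\ :\ z\in Z,\ \ s:f^{-1}(z)\to Y\text{ a function with }gs(x)=x\text{ for all }x\},$$
with projection $\pi(z,s)=z$ and evaluation $\varepsilon((z,s),x)=s(x)$. For each $\zeta:V\to Z$, uncurrying $\lambda\mapsto\lambda^\flat=\varepsilon\circ(\lambda\times1)$ is a natural bijection from functions $V\to P$ over $Z$ to functions $V\times_ZX\to Y$ over $X$.

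Declare an atom $\varphi$ on $P$ to be true if $\pi\models\varphi$ and $\varepsilon\models f^*\varphi$. For the atom $(z,s)=(z',s')$, this says that $z=z'$ and that $s,s'$ agree pointwise. So $=$ means equality, $P$ is a structure, and $\pi$ is a morphism.

Let $\lambda:V\to P$ and $\zeta=\pi\lambda$. Since ${\downarrow}$ commutes with substitution, $f^*(\lambda\varphi)=(\lambda\times1)(f^*\varphi)$. Hence, for every set $E$ of atoms on $V$,
$$\lambda\models E\quad\Longleftrightarrow\quad\zeta\models E\ \text{ and }\ \lambda^\flat\models f^*E.\tag{$\dagger$}$$

*Morphisms.* Let $\zeta:Q\to Z$ be a morphism of models, and let $E$ be the set of atoms true in $Q$. Then $\zeta\models E$. Also ${\downarrow}E=E$, so $f^*E$ is the set of atoms true in $Q\times_ZX$. Thus $(\dagger)$ says that $\lambda:Q\to P$ over $Z$ is a morphism if and only if $\lambda^\flat$ is.

*Axioms.* Let $\Phi\Rightarrow\psi$ be an axiom other than a reflexivity axiom, and let $\lambda\models\Phi$. By $(\dagger)$, $\zeta\models\Phi$ and $\lambda^\flat\models f^*\Phi$. Since $Z$ and $Y$ are models, $\zeta\models\psi$ and, by hypothesis, $\lambda^\flat\models f^*\psi$. By $(\dagger)$, $\lambda\models\psi$.

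Finally, let $P^\circ\subseteq P$ be the induced substructure on the points at which the reflexivity axioms of $\mathbb T$ hold. It inherits the other axioms, so it is a model. Every morphism from a model to $P$ lands in $P^\circ$. Therefore
$$\operatorname{Hom}_Z(Q,P^\circ)\cong\operatorname{Hom}_X(Q\times_ZX,\,Y)$$
naturally in the model $Q$ over $Z$, and pullback along $f$ has a right adjoint. ∎

*Proof of Theorem 1.* We check the hypothesis of Lemma 2. Fix an axiom $\Phi\Rightarrow R(\bar v)$ other than a reflexivity axiom, and fix $\zeta\models\Phi$. The atoms of $f^*R(\bar v)$ are the $S(\bar v,\bar x)$ for which $(\zeta,S,\bar x)$ is a test. We derive each of them from $f^*\Phi$.

*Setting (D), and equality axioms.* Here $S=R$, and the test has a lift $\xi\models\Phi$. For an equality axiom, take $\xi$ constant at $x_1=x_2$, which satisfies $\Phi$ because $X$ is reflexive. Otherwise use convexity. The substitution $u\mapsto(u,\xi u)$ sends the premises of the axiom into $f^*\Phi$ and its conclusion to $S(\bar v,\bar x)$.

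*The instance of a schema at $a$.* Let $(\xi,b)$ be as in (1). The substitution $u\mapsto(u,\xi u)$ sends the premises of the instance at $a\wedge b$ into $f^*\Phi$, because $a_i\wedge b_i\le a_i$ and $(a_i\wedge b_i)(\xi\bar w_i)$ is true in $X$. So $f^*\Phi\vdash\sigma(a\wedge b)(\bar v,\bar x)$. By (1), a join axiom and an order axiom now give $S(\bar v,\bar x)$.

*Order and join axioms in (H).* Here $\Phi=\{R_i(\bar v)\}_i$ and $S\le\bigvee_iR_i$, so $S=\bigvee_i(S\wedge R_i)$. Each $(S\wedge R_i)(\bar v,\bar x)$ lies in $f^*\Phi$, so a join axiom gives $S(\bar v,\bar x)$. ∎

## 4. Comparison with the original proof

| Step in [8] | Here |
|---|---|
| Partial products and the Dyckhoff–Tholen lemma | Not needed, since the right adjoint is built directly |
| Checking that the transpose exists, is a morphism and is unique (Propositions 4.4, 5.9) | Currying of sets, and $(\dagger)$ for the true atoms of $Q$ |
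| Checking that the transpose gives morphisms on fibres, and that the function space is reflexive (Propositions 5.9, 5.8) | Neither is needed, since we take all sections and discard the non-reflexive points at the end |
| Checking order axioms, join axioms, discrete axioms, equality axioms and schemas in the function space (Proposition 5.8, Theorems 6.4, 7.7) | One argument, using $(\dagger)$ for $\Phi$ and then for $\psi$, followed by the three derivations above |

Those derivations use only the graph of a lift and the distributive law. Both ingredients also occur in Parker's proof, inside calculations with valuations in $P$, $Z$, $X$, $P\times_ZX$ and $Y$. Here they are applied to the axioms themselves, and neither $P$ nor $Y$ appears.

## 5. Supplement: an exact criterion

Nothing in this section is needed for Theorem 1.

**Convexity is not necessary.** Take two binary symbols $R,S$, their reflexivity axioms, and the axiom $R(u,v)\Rightarrow S(u,v)$. Define ${\downarrow}$ using the order $S\le R$. Then (2) holds, and the last axiom has $f^*\psi\subseteq f^*\Phi$. By Lemma 2, every morphism is exponentiable.

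Now view this theory in setting (D). Let $X=\{0,1\}$, with $R$ the diagonal and $S$ the total relation. Then $X\to1$ is not convex, because the test with $\bar x=(0,1)$ has no lift satisfying $R(u,v)$.

**The criterion.** The hypothesis of Lemma 2 becomes necessary once ${\downarrow}$ is enlarged and the valid reflexivity atoms are added to the premises. Let $\mathbb T$ be any theory, with no assumption on reflexivity, order or equality. For $R\in\Pi(n)$, redefine
$${\downarrow}R(v_1,\dots,v_n)=\{S(v_{i_1},\dots,v_{i_m})\ :\ R(1,\dots,n)\vdash S(i_1,\dots,i_m)\}.$$
Here $S\in\Pi\cup\{=\}$, and the entailment is between atoms on $\{1,\dots,n\}$. Keep ${\downarrow}(u=v)=\{u=v\}$. Then (2) holds. Let $\Delta_V$ be the set of atoms $R(v,\dots,v)$ such that $v\in V$ and $R\in\Pi$ is reflexive in every model.

**Theorem 3.** *A morphism of models $f:X\to Z$ is exponentiable if and only if*
$$f^*(\Phi\cup\Delta_V)\vdash f^*\psi$$
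*for every axiom $\Phi\Rightarrow\psi$, with variables $V$, and every $\zeta:V\to Z$ satisfying $\Phi$.*

*Proof.* The axioms $\Phi\cup\Delta_V\Rightarrow\psi$, together with the reflexivity axioms that hold in all models, have the same models as $\mathbb T$. Applying Lemma 2 to this theory proves sufficiency.

For necessity we use free models. Given a set $E$ of atoms on $U$, let $F(U,E)$ be $U$ modulo the equalities entailed by $E$, with an atom true when $E$ entails it. This is a model, because $\vdash$ is transitive and includes the substitution instances of the axioms. Every function from $U$ to a model that satisfies $E$ induces a morphism from $F(U,E)$.

Let $f$ be exponentiable, and fix $\Phi\Rightarrow\psi$ and $\zeta\models\Phi$. Let $N$ be a model, and let $h:V\times_ZX\to N$ satisfy $f^*(\Phi\cup\Delta_V)$. We must show that $h\models f^*\psi$.

Apply the right adjoint to the projection $N\times X\to X$. This gives a model $M$ over $Z$ and a morphism $e:M\times_ZX\to N$ with the following property. For each model $Q$ over $Z$, every morphism $Q\times_ZX\to N$ equals $e\circ(k\times1)$ for a unique morphism $k:Q\to M$ over $Z$.

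For $v\in V$, take $Q=F(\{1\},\varnothing)$, lying over $\zeta v$. Since $h\models f^*\Delta_V$, the function $h(v,-)$ is a morphism $Q\times_ZX\to N$. So there is a unique point $\lambda v\in M$ over $\zeta v$ with $e(\lambda v,-)=h(v,-)$. This defines $\lambda:V\to M$ with $h=e\circ(\lambda\times1)$.

For a premise $R(v_1,\dots,v_n)\in\Phi$, take $Q=F(\{1,\dots,n\},R(1,\dots,n))$, lying over $Z$ by $[i]\mapsto\zeta v_i$. Consider
$$Q\times_ZX\to N,\qquad([i],x)\mapsto h(v_i,x).$$
This is well defined because $h$ satisfies the equality atoms of $f^*R(\bar v)$, and it is a morphism because $h$ satisfies the other atoms. By the uniqueness of $\lambda v_i$, the corresponding morphism $k:Q\to M$ sends $[i]$ to $\lambda v_i$. Hence $R(\lambda\bar v)$ is true in $M$.

Thus $\lambda\models\Phi$. Since $M$ is a model, $\lambda\models{\downarrow}\psi$, so $\lambda\times1\models f^*\psi$. Composing with $e$ gives $h\models f^*\psi$. ∎

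## References

[1] M. M. Clementino and D. Hofmann, *Exponentiation in V-categories*, Topology Appl. 153 (2006), 3113–3128.

[2] M. M. Clementino, D. Hofmann and I. Stubbe, *Exponentiable functors between quantaloid-enriched categories*, Appl. Categ. Structures 17 (2009), 91–101; arXiv:math/0604569.

[3] M. M. Clementino, D. Hofmann and W. Tholen, *Exponentiability in categories of lax algebras*, Theory Appl. Categ. 11 (2003), 337–352.

[4] B. Day, *A reflection theorem for closed categories*, J. Pure Appl. Algebra 2 (1972), 1–11.

[5] R. Dyckhoff and W. Tholen, *Exponentiable morphisms, partial products and pullback complements*, J. Pure Appl. Algebra 49 (1987), 103–116.

[6] E. E. Thompson and K. D. Carlson, *Exponentiable virtual double categories and representability of exponentials*, arXiv:2605.20586 (2026).

[7] S. Niefield, *Exponentiable morphisms: posets, spaces, locales, and Grothendieck toposes*, Theory Appl. Categ. 8 (2001), 16–32.

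[8] J. Parker, *Exponentiability in categories of relational structures*, arXiv:2208.07350 (2022). Numbering refers to the arXiv text.

[9] G. D. Plotkin, *Lambda-definability and logical relations*, Memorandum SAI-RM-4, University of Edinburgh, 1973.
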